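# A complete Arf invariant for mod 2 group rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolters proved that his generalized Arf invariant Υ is injective on the Arf group of $\mathbb F_2G$ when $G$ has two ends. We construct an explicit invariant that is injective for every group satisfying the Farrell–Jones conjecture. This includes hyperbolic groups, CAT(0) groups, virtually solvable groups and lattices. We also answer Wolters' question whether Υ is always injective. It fails for a virtually free group, for a virtually $\mathbb Z^2$ group, and on the element that he left undecided.

## 1. Introduction

Let $k=\mathbb F_2$, and give $kG$ the involution $g\mapsto g^{-1}$. As in [W], $L_0^h(kG)$ is the group of stable differences of nonsingular quadratic forms on free modules of equal even rank. Equivalently, it is the kernel of $GW_0(kG)\to K_0(kG)$. The **Arf group** $\operatorname{Arf}(G)\subset L_0^h(kG)$, written $\operatorname{Arf}^h(G)$ in [W], is generated by the elements

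$$(s,t)=\left[\begin{pmatrix}s&1\\0&t\end{pmatrix}\right]-\left[\begin{pmatrix}0&1\\0&0\end{pmatrix}\right],\qquad s,t\in G,\quad s^2=t^2=1 .$$

They satisfy $(s,t)=(t,s)=(s,tst)=(gsg^{-1},gtg^{-1})$ [W, I.2].

### Previous results

Clauwens [C] proved that the primary Arf invariant is injective for finite $G$. Wolters [W, IV.4] proved that his finer invariant Υ is injective for groups with two ends, and he treated a few individual virtually $\mathbb Z^2$ groups. He left open whether Υ is always injective. In particular, he could not decide whether

$$\xi=(XYS,SZ)+(XZS,SY)+(YZS,SX)+(XYZS,S)\in\ker\Upsilon$$

is zero. Here $G=\mathbb Z^3\rtimes\langle S\rangle$, and the involution $S$ inverts the basis $X,Y,Z$.

I know of no later extension of his theorem. The closest later work computes UNil groups for the infinite dihedral group [CD, CR, BR]. Connolly, Davis and Khan [CDK] combine those computations with the Farrell–Jones conjecture for the integral group rings of $\mathbb Z^n\rtimes_{-1}C_2$.

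### The new invariant

**Infinite order.** A *reversing pair* $(z,h)$ consists of an element $z$ of infinite order and an element $h$ of 2-power order with $hzh^{-1}=z^{-1}$. Let $\mathcal R(G)$ be the set of reversing pairs modulo the following relations:

* **(R1)** simultaneous conjugation;
* **(R2)** $(z,h)\sim(z^2,h)$;
* **(R3)** $(z,h)\sim(z,h')$ if $\langle z\rangle$ has finite index in $\langle z,h,h'\rangle$.

**Finite order.** Choose a $G$-CW model $\underline EG$ of the classifying space for proper actions, and put

$$Y=\{(x,z)\in \underline EG\times G: z\text{ has odd order},\ zx=x\}/G .$$

This complex has commuting automorphisms $\phi[x,z]=[x,z^2]$ and $\tau[x,z]=[x,z^{-1}]$. Let $C=C_*(Y;\mathbb Z)$. Let $M$ be the cone of $1-\phi$ on $C$, that is, the chain complex of the mapping torus of $\phi$. The shifted invariants $C^\phi[1]$ form a subcomplex of $M$. Put

$$\overline M=M\big/\ker\big(C^\phi\to H_0(C^\phi)\big)[1].$$

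For a nonnegative chain complex $X$ with involution $\tau$, let $\mathcal TX$ be the 2-periodic complex with $(\mathcal TX)_n=\bigoplus_iX_i$. Its differential on the summand $X_i$ is

$$(-1)^{n-i}d+1-(-1)^{n-i}\tau .$$

Write $\hat H_n(X)=H_n(\mathcal TX)$. A $\tau$-fixed vertex of $Y$ defines a class in $\hat H_0(\overline M)$.

For $s^2=t^2=1$, define

$$\theta(s,t)\in\mathcal A(G):=\hat H_0(\overline M)\oplus k[\mathcal R(G)]$$

as follows.

* If $st$ has infinite order, put $\theta(s,t)=[st,s]\in\mathcal R(G)$.
* Otherwise put $\theta(s,t)=[x,z]\in\hat H_0(\overline M)$, where $z$ is the odd-order part of $st$ and $x$ is a vertex fixed by $\langle s,t\rangle$. The choice of $x$ is irrelevant, because the fixed set is connected.

### Results

Call $G$ an *FJ group* if it satisfies the K- and L-theoretic Farrell–Jones conjectures for the coefficient ring $k$. Examples are hyperbolic groups, CAT(0) groups, virtually solvable groups, lattices in almost connected Lie groups, mapping class groups, and all their subgroups. This is due to Bartels, Bestvina, Farrell, Kammeyer, Lück, Reich, Rüping and Wegner; see [L].

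**Theorem A.** *For every group $G$ there is a homomorphism $\Psi:\mathcal A(G)\to L_0^h(kG)$ with $\Psi\theta(s,t)=(s,t)$. If $G$ is an FJ group, then $\Psi$ is injective. Hence, for FJ groups,*

$$\sum_i(s_i,t_i)=0\ \text{ in }\operatorname{Arf}(G)\iff\sum_i\theta(s_i,t_i)=0\ \text{ in }\mathcal A(G).$$

**Corollary B.** *Let $G$ be an FJ group whose finite dihedral subgroups are 2-groups. Then $\operatorname{Arf}(G)$ has a basis consisting of $(1,1)$ and one element $(h,hz)$ for each class in $\mathcal R(G)$ that contains a pair $(z,h)$ with $h^2=1$.*

The proof also computes the finite-subgroup part of the L-theory of $kG$ in all degrees.

**Theorem C.** *For every group $G$,*

$$H_n^G(\underline EG;\mathbf L_k^{\langle-\infty\rangle})\cong\bigoplus_{i\equiv n\ (2)}H_i\big((Y/\phi)^\tau;k\big).$$

Finally, Υ itself cannot do the job of Theorem A.

**Theorem D.** *The invariant Υ is not injective for the following groups.*

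1. *$\mathbb Z^n\rtimes_{-1}C_2$ with $n\ge3$. The kernel is infinite-dimensional, and $\xi\neq0$.*
2. *The virtually $\mathbb Z^2$ group $(C_7\times\mathbb Z^2)\rtimes_{-1}C_2$.*
3. *The virtually free group $(C_5\rtimes C_4)*_{C_5}(C_5\rtimes C_4)$, with both actions faithful.*

The nonvanishing statements also hold in Wolters' group $\operatorname{Arf}^s(G)$, which maps onto $\operatorname{Arf}(G)$. I do not know whether $\Psi$ is injective for all groups.

## 2. Background

We view chain complexes and abelian groups as spectra, and write $X^t$ for the Tate spectrum $X^{tC_2}$. For a bounded complex, $\mathcal TX$ is a natural model of $X^t$.

The functor $\mathcal T$ is exact. It sends bounded acyclic complexes, and nonnegative complexes of free $\mathbb Z[C_2]$-modules, to acyclic complexes. Suppose that $\tau$ permutes the cells of a CW complex $Z$ and fixes invariant cells pointwise. Discarding the free cells gives

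$$\hat H_n(C_*Z)=\bigoplus_{i\equiv n\ (2)}H_i(Z^\tau;k).\tag{1}$$

### Hermitian K-theory

We use the following facts from [CDH]. For a ring or additive category with duality, let $\mathbf K$ be connective K-theory. Let $\mathbf{GW}$ and $\mathbf L$ be the quadratic Grothendieck–Witt and L-spectra, formed with projective modules. There is a natural pullback square

$$\begin{array}{ccc}\mathbf{GW}&\to&\mathbf L\\ \downarrow&&\downarrow{\scriptstyle\Xi}\\ \mathbf K^{hC_2}&\to&\mathbf K^t .\end{array}$$

The left map sends a form to its underlying self-dual module. The fibre of the top map is $\mathbf K_{hC_2}$, mapping by the hyperbolic functor. The group $\pi_0\mathbf{GW}$ is the classical one. If the negative K-groups vanish, then $\mathbf L\simeq\mathbf L^{\langle-\infty\rangle}$.

Put $\mathbf L^r=\operatorname{fib}(\mathbf L\to K_0^t)$. The map $\operatorname{fib}(\mathbf{GW}\to K_0^{hC_2})\to\mathbf L^r$ has 1-connective fibre, so

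$$\pi_0\mathbf L^r=\ker(GW_0\to K_0)=L_0^h .$$

In characteristic 2, Karoubi periodicity makes $\mathbf L\to K_0^t$, and hence $\mathbf L^r$, naturally 2-periodic.

The involution on $K_1$ is $[X]\mapsto-[X^*]$. Suppose that two forms on the same module have polarizations $b,b'$. Their images in $\mathbf K^{hC_2}$ are two fixed-point structures on one object. So $\Xi$ of their difference lifts to $\pi_0(\mathbf K_{\ge1})^t$, and the lift projects to the discriminant

$$\pm[bb'^{-1}]\in\hat H^1(C_2;K_1).\tag{2}$$

By Wall's reduction theorem [Wa], $\mathbf L$ and $\mathbf L^r$ are unchanged on dividing by a nilpotent invariant ideal. The same holds for $K_n$ with $n\le0$. In particular, $\mathbf L^r(kG)$ is unchanged on dividing $G$ by a finite normal 2-subgroup.

### Assembly

All these invariants define functors on the orbit category of $G$ [DL]. We write $\mathbf E(V)$ for the value at $G/V$, with coefficients $k$ unless stated otherwise. The subscripts Fin and VC refer to the orbits with finite and with virtually cyclic stabilizers. Put

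$$\mathbf E^{\rm fin}(V)=\operatorname*{hocolim}_{G/H\to G/V,\ H\text{ finite}}\mathbf E(H),\qquad \mathbf U=\operatorname{cofib}(\mathbf L^{\rm fin}\to\mathbf L).$$

Then $\operatorname{hocolim}_{\rm VC}\mathbf E^{\rm fin}=\operatorname{hocolim}_{\rm Fin}\mathbf E$.

An infinite virtually cyclic group $V$ has a maximal finite normal subgroup $F_V$. It has *type I* if $V/F_V\cong\mathbb Z$, and *type II* if $V/F_V\cong D_\infty$.

**Lemma 1.** *If $V$ is virtually cyclic, then $K_n(kV)=0$ for $n<0$, and $\pi_0\mathbf K^{\rm fin}(V)\cong K_0(kV)$.*

*Proof.* For finite groups, divide by the radical. For infinite $V$, divide by the nilpotent ideal generated by $\operatorname{rad}kF_V$. The quotient is a twisted Laurent extension of the semisimple ring $kF_V/\operatorname{rad}$, or an amalgam of two finite rings over it with free complementary bimodules. The base ring is regular Noetherian, so the Nil terms in Waldhausen's Mayer–Vietoris sequence vanish [Wd, BL0]. In degrees $\le0$ that sequence gives the assertion, since $\underline EV$ is a line. ∎

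Put $\kappa=\operatorname{colim}_{\rm Fin}K_0=\operatorname{colim}_{\rm VC}K_0$, an ordinary colimit of groups. If $G$ is an FJ group, Lemma 1 and the K-theoretic conjecture show that the negative K-groups of $kG$ vanish. Therefore

$$K_0(kG)=\kappa,\qquad \mathbf L(kG)\simeq\operatorname{hocolim}_{\rm VC}\mathbf L .\tag{3}$$

We need two more known facts about virtually cyclic groups.

* $\mathbf U(V)=0$ if $V$ is finite or of type I [L1, Lemma 4.2].
* $\pi_*\mathbf L^{\rm fin}(V)\to L_*(kV)$ is injective. This is the L-theoretic case of Bartels' splitting theorem [B], whose hypothesis on negative K-groups holds by Lemma 1. So $\pi_*\mathbf U(V)$ is the cokernel of this map.

## 3. Elements of infinite order

Let $(z,h)$ be a reversing pair. The element $h^2=(hz)^2$ generates a finite central 2-subgroup of $\langle z,h\rangle$. Hence

$$a(z,h)=\left[\begin{pmatrix}h&1\\0&hz\end{pmatrix}\right]-\left[\begin{pmatrix}0&1\\0&0\end{pmatrix}\right]$$

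is a difference of nonsingular forms. These are Wolters' pseudo-Arf elements [W, IV.4]. We have $a(st,s)=(s,t)$. Also $2a(z,h)=0$, because $q\perp q=q\perp(-q)$ is hyperbolic.

**Lemma 2.** *The element $a(z,h)\in L_0^h(kG)$ depends only on $[z,h]\in\mathcal R(G)$.*

*Proof.* Relation (R1) holds because inner automorphisms act trivially. For (R2), work in $\langle z,h\rangle/\langle h^2\rangle$, where it becomes $(s,t)=(s,tst)$.

For (R3), let $N=\langle z,h,h'\rangle$. By Sylow's theorem there is $g\in N$ such that $h$ and $gh'g^{-1}$ generate a 2-subgroup of $N/\langle z\rangle$. Replacing $g$ by $gh'$ if necessary, we may assume that $g$ centralizes $z$. By (R1), we may therefore assume that $N/\langle z\rangle$ is a 2-group.

Then $F_N$ is a 2-group, so we may pass to $N/F_N=D_\infty$. There $z=c^{2^j}$ for a generator $c$ of the translations. By (R2), it remains to show that $a(c,h)$ is independent of the reflection $h$. Symmetry and conjugation by $hc$ give

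$$a(c,h)=(h,hc)=(hc,h)=(hc,hc^2)=a(c,hc).\qquad∎$$

**Proposition 3.** *For every $G$ there is a homomorphism*

$$\iota:\pi_0\operatorname{hocolim}_{\rm VC}\mathbf L\to k[\mathcal R(G)]$$

*which vanishes on the image of $\pi_0\operatorname{hocolim}_{\rm Fin}\mathbf L$, and which sends $a(z,h)$, formed over $\langle z,h\rangle$, to $[z,h]$.*

*Proof.* We apply Wolters' deformation of the anti-structure [W, II] at the level of spectra. Let

$$A=k[\varepsilon]/(\varepsilon^3),\qquad\bar\varepsilon=\varepsilon+\varepsilon^2,\qquad u=1+\varepsilon .$$

Then $u\bar u=1$. Let $\mathbf L_A$ and $\mathbf K_A$ be the functors for coefficients $A$, where the polarization of $\psi$ is $\psi+\psi^*u$. Nil-invariance gives a natural map $\mathbf L\simeq\mathbf L_A\to\mathbf K_A^t$. Passing to cofibres, we get

$$\mathbf U\to\mathbf N^t,\qquad \mathbf N=\operatorname{cofib}(\mathbf K_A^{\rm fin}\to\mathbf K_A).$$

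For virtually cyclic $V$, Lemma 1 shows that $\mathbf N(V)$ is 1-connective, with

$$\pi_1\mathbf N(V)=\operatorname{coker}\big(\pi_1\mathbf K_A^{\rm fin}(V)\to K_1(AV)\big).$$

*Step 1: a homomorphism on $\pi_1\mathbf N$.* Let $Q(V)$ be the set of infinite-order elements of $V$ modulo conjugation and $z\sim z^2$. Inversion defines an involution $\tau$ on it. For a matrix over $(\mathbb Z/4)V$, let $\operatorname{tr}\in\mathbb Z/4[Q(V)]$ denote its trace, with elements of finite order sent to zero.

Write $X\in GL_n(AV)$ as $X_0(1+a\varepsilon+b\varepsilon^2)$, with $X_0,a,b$ over $kV$. Lift $a,b$ to $(\mathbb Z/4)V$ and set

$$\delta(X)=\operatorname{tr}(a^2)+2\operatorname{tr}(b).$$

This is the second ghost coordinate familiar from Witt vectors. It is independent of the lifts. It is invariant under conjugation by $GL_n(kV)$, since invertible matrices lift. It is additive for the product rule

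$$(a,b)(a',b')=(a+a',\,b+b'+aa').$$

Thus it defines a natural homomorphism on $K_1(AV)$.

Because $z\sim z^2$, we have $\operatorname{tr}(a^2)\equiv\operatorname{tr}(a)\pmod 2$. Consequently

$$\delta(X^*)=\tau\big(\operatorname{tr}(a^2)+2\operatorname{tr}(a)+2\operatorname{tr}(b)\big)=-\tau\delta(X),$$

so $\delta$ is equivariant.

Nonequivariantly, $\mathbf K_A$ is the sum of $\mathbf K$ and a 1-connective functor. So $\pi_1\mathbf K_A^{\rm fin}(V)$ is generated by $\pi_1\mathbf K^{\rm fin}(V)$ and the groups $K_1(AH)$ with $H$ finite. The map $\delta$ kills their images. It therefore gives a natural equivariant map $\mathbf N\to\Sigma\,\mathbb Z/4[Q]$.

*Step 2: passing to fixed points.* The natural inclusion $\mathbb Z/4[Q^\tau]\to\mathbb Z/4[Q]$ has an induced module as cokernel. It is therefore an equivalence on Tate spectra.

There is a natural map $Q(V)^\tau\to\mathcal R(G)$, defined as follows. If $[z]$ is $\tau$-fixed, then some $z^{2^i}$ is conjugate in $V$ to some $z^{-2^j}$. Comparing translation lengths gives $i=j$. A conjugating element acts on the line as a reflection, so it has finite order. Its 2-primary part $h$ still inverts $z^{2^i}$. Send $[z]$ to $[z^{2^i},h]$. Relations (R1)–(R3) make this independent of all choices.

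Together these maps give

$$\operatorname{hocolim}_{\rm VC}\mathbf L\to\operatorname{hocolim}_{\rm VC}\mathbf U\to\big(\Sigma\,\mathbb Z/4[\mathcal R(G)]\big)^t,$$

with trivial action on the last coefficient group. The group $\pi_0$ of the target is the 2-torsion of $\mathbb Z/4[\mathcal R(G)]$, which we identify with $k[\mathcal R(G)]$. This defines $\iota$. It kills the classes from finite subgroups by construction.

*Step 3: evaluation.* By (2), we must apply $\delta$ to the discriminant of a lift of $a(z,h)$ to $A\langle z,h\rangle$. Dividing $\langle z,h\rangle$ by $\langle h^2\rangle$ induces a bijection on $Q$. So we may assume that $s=h$ and $t=hz$ are involutions. The discriminant is then represented by

$$\begin{pmatrix}s\varepsilon&1\\u&t\varepsilon\end{pmatrix}\begin{pmatrix}0&1\\u&0\end{pmatrix}^{-1}=\begin{pmatrix}1&s\varepsilon u^{-1}\\t\varepsilon&1\end{pmatrix}.$$

Its image under $\delta$ is $[st]+[ts]=2[z]$, as required. ∎

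## 4. Finite subgroups

We need a description of $\mathbf L^r(kH)$ that is natural in the finite group $H$ at the level of spectra. We obtain it by Frobenius descent, in the spirit of Quillen's and Friedlander's computations for finite fields. Let $\bar k$ be an algebraic closure of $k$, with the automorphism $\sigma(x)=\sqrt x$.

**Lemma 4.** *For a finite $k$-algebra $B$ with involution, we have $\mathbf L(\bar k\otimes B)=0$, and*

$$\mathbf L^r(B)\to\mathbf L^r(\bar k\otimes B)^{h\sigma}$$

*is an equivalence.*

*Proof.* By nil-invariance and additivity, we may assume that $B$ is simple as a ring with involution. Odd quadratic L-groups of semisimple rings vanish, and nonsingular quadratic forms over $\bar k$ are hyperbolic. This gives the first assertion.

Suppose that the involution is nontrivial on the centre of $B$. It then permutes the simple factors of $\bar k\otimes B$ freely, so the target is zero. The source is also zero. Indeed, either $B$ consists of two interchanged factors, or its forms are hermitian forms over a finite field. In the latter case they are classified by rank, so $\mathbf L(B)\simeq K_0(B)^t$.

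Otherwise Morita equivalence reduces us to a field $B=E$ of degree $d$ over $k$, with trivial involution. The automorphism $\sigma$ permutes the $d$ factors of $\bar k\otimes E$ cyclically. So the map becomes

$$\mathbf L^r(E)\to\mathbf L^r(\bar k)^{h\sigma^d},\qquad\text{where }\mathbf L^r(\bar k)=\Sigma^{-1}\mathbb Z^t .$$

Both sides have homotopy group $\mathbb Z/2$ in every degree. In odd degrees the map is the identity of $\hat H^0(C_2;\mathbb Z)$. By periodicity, only degree zero remains.

The generator in degree zero is the norm form of the quadratic extension of $E$, minus a hyperbolic plane. Over $\bar k$, the norm form has a hyperbolic basis whose two vectors are interchanged by $\sigma^d$. So its image in

$$\pi_0\mathbf L^r(\bar k)^{h\sigma^d}=\pi_1\mathbf L^r(\bar k)$$

is the class of the isometry that interchanges these two vectors.

Now $\mathbf{GW}(\bar k)=\mathbf K(\bar k)_{hC_2}$, and $\pi_1\mathbf{GW}(\bar k)\to\pi_1\mathbf L^r(\bar k)$ is the projection to $H_1(C_2;K_0)=\mathbb Z/2$. A self-dual line defines a map $BC_2\to\Omega^\infty(\mathbf K(\bar k)_{hC_2})$, which sends the generator of $\pi_1BC_2$ to the interchange. So the interchange has nonzero image. ∎

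Let $S(H)$ be the set of conjugacy classes of odd-order elements of a finite group $H$, with squaring $\phi$ and inversion $\tau$. We write $\mathbb Z_2$ for the 2-adic integers.

**Lemma 5.** *There is an isomorphism*

$$\beta:\mathbb Z_2[S(H)]\to K_0(\bar kH)\otimes\mathbb Z_2,$$

*natural in $H$, that carries $\phi$ to $\sigma$ and $\tau$ to duality.*

*Proof.* Let $W_n=W(\mathbb F_{2^n})$. By the normal basis theorem and Nakayama's lemma, $\operatorname{Hom}(W_n,\mathbb Z_2)$ is free of rank one over the group ring of the Galois group. Its generators form a nonempty compact set. For $n\mid m$, restriction from $W_m$ to $W_n$ is surjective, so it takes generators to generators.

By compactness there is a functional $\lambda:\bigcup_nW_n\to\mathbb Z_2$ restricting to a generator for every $n$. Scale it so that $\lambda(1)=1$.

The pairing $\dim\operatorname{Hom}(P,-)$ identifies $K_0(\bar kH)$ with the dual of the lattice of virtual Brauer characters. Define

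$$\beta(z)(\chi)=\lambda(\chi(z)).$$

Frobenius reciprocity gives naturality. The Frobenius twist and the dual of $\chi$ have values $\chi(z^2)$ and $\chi(z^{-1})$, which gives equivariance.

Suppose that $\lambda(\chi(z))$ is even for every $z$. Replacing $z$ by $z^{2^i}$ shows that every Galois translate of $\lambda$ is even on $\chi(z)$. Hence $\chi(z)\in2W_n$ for large $n$. The trace functions of the simple $\bar kH$-modules are linearly independent on the odd-order elements, so $\chi$ is twice a virtual character.

Thus the transpose of $\beta$ is injective modulo 2. The two ranks agree by Brauer's theorem, so $\beta$ is an isomorphism. ∎

Let $M(H)$ be the cone of $1-\phi$ on $\mathbb Z[S(H)]$.

**Proposition 6.** *The natural map $\Sigma^{-1}K_0(kH)^t\to\mathbf L^r(kH)$ is naturally equivalent to*

$$\mathcal T\big(\mathbb Z[S(H)]^\phi[1]\big)\to\mathcal TM(H).$$

*Under this equivalence, $(s,t)$ corresponds to the class in $\hat H_0(M(H))$ of the odd-order part $z$ of $st$.*

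*Proof.* By Lemma 4,

$$\mathbf L^r(kH)\simeq\big(\Sigma^{-1}K_0(\bar kH)^t\big)^{h\sigma}=\Sigma^{-2}\operatorname{cone}\big(1-\sigma\mid K_0(\bar kH)\big)^t .$$

Finite division rings are fields, so $K_0(kH)=K_0(\bar kH)^\sigma$. The map from $\Sigma^{-1}K_0(kH)^t$ is induced by this inclusion of invariants. Tensoring with $\mathbb Z_2$ does not change Tate homology. Lemma 5 and the 2-periodicity of $\mathcal T$ now give the first assertion.

The group $\pi_0$ of the right-hand side has one $\mathbb Z/2$-coordinate for each Galois orbit $o$ of self-dual simple modules. The $o$-coordinate of $\beta(z)$ is

$$\sum_{\chi\in o}\lambda(\chi(z))=\sum_{\chi\in o}\chi(z)\pmod2,$$

because the last sum lies in $\mathbb Z_2$.

Let $\rho:kH\to M_m(E)$ be the simple factor corresponding to $o$. By the proof of Lemma 4, the $o$-coordinate of $(s,t)$ is its ordinary Arf invariant in that factor. Write the involution there as $X\mapsto P^{-1}X^{\mathsf T}P$, with $P$ symmetric. The Morita-equivalent form over $E$ has matrix

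$$\begin{pmatrix}P\rho(s)&1\\0&\rho(t)P^{-1}\end{pmatrix}.$$

Both diagonal blocks are symmetric. So its Arf invariant is

$$\operatorname{Tr}_{E/k}\sum_i(P\rho(s))_{ii}(\rho(t)P^{-1})_{ii}=\operatorname{Tr}_{E/k}\operatorname{tr}\rho(st)=\operatorname{Tr}_{E/k}\operatorname{tr}\rho(z).$$

This equals $\sum_{\chi\in o}\chi(z)$ modulo 2. ∎

For any group $G$, define

$$\mathbf P=\operatorname{fib}\big(\operatorname{hocolim}_{\rm Fin}\mathbf L\to\kappa^t\big).$$

**Corollary 7.** *We have $\mathbf P\simeq\mathcal T\overline M$. If $\langle s,t\rangle$ is finite, the image of $(s,t)$ in $\pi_0\mathbf P$ is $\theta(s,t)$.*

*Proof.* The homotopy colimit over Fin of a diagram of chain complexes is the Bredon chain complex of $\underline EG$ with these coefficients. This construction commutes with $\mathcal T$, which is defined using direct sums.

The cells of $Y$ over the orbit of a cell $e$ are indexed by $S(G_e)$. So the coefficients $\mathbb Z[S(-)]$, $\mathbb Z[S(-)]^\phi$ and $M(-)$ give the complexes $C$, $C^\phi$ and $M$. Likewise, $\beta$ identifies $H_0(C^\phi)\otimes\mathbb Z_2$ with $\kappa\otimes\mathbb Z_2$.

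By definition, $\mathbf P$ is the homotopy pushout of

$$\Sigma^{-1}\kappa^t\leftarrow\operatorname{hocolim}_{\rm Fin}\Sigma^{-1}K_0^t\to\operatorname{hocolim}_{\rm Fin}\mathbf L^r .$$

By Proposition 6, this diagram is $\mathcal T$ applied to

$$H_0(C^\phi)[1]\leftarrow C^\phi[1]\hookrightarrow M .$$

Its pushout is $\overline M$, and $\mathcal T$ is exact. The last assertion also follows from Proposition 6. ∎

**Proof of Theorem C.** Taking cofibres in Proposition 6 gives a natural equivalence $\mathbf L(kH)\simeq\mathcal T\mathbb Z[S(H)/\phi]$. Its homotopy colimit is $\mathcal TC_*(Y/\phi)$. Now apply (1). ∎

## 5. A splitting compatible with $K_0$

Put

$$\mathbf P'=\operatorname{fib}\big(\operatorname{hocolim}_{\rm VC}\mathbf L\to\kappa^t\big).$$

We show that $\pi_*\mathbf P\to\pi_*\mathbf P'$ is injective. This requires a version of Bartels' splitting that respects the map to $\kappa^t$. We construct it from the Farrell–Hsiang transfer.

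For $V$ of type II and an odd prime $p$, let $\Omega_p(V)$ be the set of index-$p$ subgroups containing $F_V$. It has $p$ elements, and $V$ permutes them transitively by conjugation. Give the permutation module $k[\Omega_p(V)]$ its standard symmetric form. Tensoring with it defines a duality-preserving functor $E_p$.

**Lemma 8.** *Every element of $\pi_*\mathbf U(V)$ is killed by $E_p$ for all sufficiently large $p$.*

*Proof.* We use the obstruction categories $\mathcal O(Z)=\mathcal O^V(\underline EV,Z)$ of Bartels and Lück. They are defined for free proper quasi-metric $V$-spaces $Z$, and their morphisms have bounded propagation in $Z$. For a sequence $(Z_n)$, the subcategory $\mathcal O((Z_n))\subset\prod_n\mathcal O(Z_n)$ consists of the morphisms with uniformly bounded propagation.

Give $V$ a word metric $d_V$. The following facts are in [BL1, §§4–5] and [BL2, §§3, 4, 6], with decoration $\langle-\infty\rangle$.

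1. The kernel of $L_*(kV)\to L_*(\mathcal O(V))$ is the image of assembly from finite subgroups.
2. Let $\Omega$ be a finite transitive $V$-set. Tensoring with $k[\Omega]$ on $\mathcal O(V)$ lifts to a functor to $\mathcal O(V\times\Omega)$ without increasing propagation. Here distinct slices $V\times\{\omega\}$ are infinitely far apart.
3. Let $\Sigma_n$ be simplicial complexes of bounded dimension, with cell-preserving $V$-actions and finite stabilizers. Give $Z_n=V\times\Sigma_n$ the metric $d_V+n\,d^1$, where $d^1$ is the $\ell^1$-metric. Then $\bigoplus_nL_*(\mathcal O(Z_n))\to L_*(\mathcal O((Z_n)))$ is an isomorphism.

Let $V$ act on $\mathbb R$ with reflection points $\mathbb Z$, and let $p_n$ be the $n$-th odd prime. Put $\Sigma_n=\Omega_{p_n}(V)\times\mathbb R$. Triangulate $\{W\}\times\mathbb R$ by the reflection points of $W$, so that its edges have length $p_n\ge n$.

The equivariant maps

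$$V\times\Omega_{p_n}(V)\to V\times\Sigma_n,\qquad(g,W)\mapsto(g,W,g\cdot0)$$

are then uniformly Lipschitz. By fact 2 they give a functor $\mathcal O(V)\to\mathcal O((Z_n))$. Its $n$-th component, followed by the projection to $\mathcal O(V)$, is $E_{p_n}$.

By fact 3, the image of any given class has only finitely many nonzero components. By fact 1, for $x\in L_*(kV)$ and large $p$, the element $E_px$ is in the image of assembly. This proves the lemma, since $\pi_*\mathbf U(V)$ is the cokernel of assembly. ∎

**Proposition 9.** *For every $G$, the map $\pi_*\mathbf P\to\pi_*\mathbf P'$ is injective.*

*Proof.* Let $\mathcal I$ be the full subcategory of type II orbits. The functor $\mathbf U$ vanishes on the other virtually cyclic orbits, and no object of $\mathcal I$ maps to them. Hence $\operatorname{hocolim}_{\mathcal I}\mathbf U\simeq\operatorname{hocolim}_{\rm VC}\mathbf U$. It follows that $\operatorname{hocolim}_{\rm VC}\mathbf L$ is the homotopy pushout of

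$$\operatorname{hocolim}_{\rm Fin}\mathbf L\leftarrow\operatorname{hocolim}_{\mathcal I}\mathbf L^{\rm fin}\to\operatorname{hocolim}_{\mathcal I}\mathbf L .\tag{4}$$

Every morphism of $\mathcal I$ is a covering of finite degree. For $N\ge2$, let $\mathcal I_N$ have the same objects, and only those morphisms whose degree has no prime factor greater than $N$.

Let $p>N$. If $W\subset V$ are of type II and $p\nmid[V:W]$, then intersection with $W$ is a $W$-bijection $\Omega_p(V)\to\Omega_p(W)$. So the coverings $G\times_V\Omega_p(V)\to G/V$ pull back to one another along morphisms of $\mathcal I_N$. We can also pull them back along maps $G/H\to G/V$ with $H$ finite. Therefore $E_p$ is an endomorphism of the whole diagram

$$\mathbf L^{\rm fin}\to\mathbf L\to K_0^t\tag{5}$$

of functors on $\mathcal I_N$.

A finite subgroup $H\subset V$ acts on $\Omega_p(V)$ through a group of order at most 2. So $k[\Omega_p(V)]$ restricts to the orthogonal sum of a trivial line and planes $k\{x,y\}$. Each plane has the invariant Lagrangian $k(x+y)$. Thus $E_p$ is the identity on $L_*(kH)$, and it is an equivalence on $\mathbf L^{\rm fin}$.

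The restricted module is also filtered by $p$ trivial modules. By Lemma 1, $E_p$ is multiplication by $p$ on $K_0(kV)$. So it is an equivalence on $K_0^t$.

Take the sequential colimit of (5) along the $E_p$, with $p$ running through the primes greater than $N$. The two outer functors are unchanged. The $E_p$ commute on homotopy groups, so Lemma 8 shows that $\mathbf U$ becomes zero. The colimit of the middle functor is therefore $\mathbf L^{\rm fin}$. We have obtained a retraction $\mathbf L\to\mathbf L^{\rm fin}$ over $K_0^t$, natural on $\mathcal I_N$.

Replace $\mathcal I$ by $\mathcal I_N$ in (4), and let $\mathbf P'_N$ be the fibre of the map from the resulting pushout to $\kappa^t$. The retraction shows that $\mathbf P\to\mathbf P'_N$ is split injective. Since $\mathcal I=\bigcup_N\mathcal I_N$, we have $\pi_*\mathbf P'=\operatorname{colim}_N\pi_*\mathbf P'_N$. The proposition follows. ∎

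## 6. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** On $\hat H_0(\overline M)=\pi_0\mathbf P$, define $\Psi$ by the natural map $\mathbf P\to\mathbf L^r(kG)$. On $k[\mathcal R(G)]$, put $\Psi[z,h]=a(z,h)$. Lemma 2 and Corollary 7 show that $\Psi$ is well defined and that $\Psi\theta(s,t)=(s,t)$.

Let $G$ be an FJ group, and suppose that $\Psi(x,y)=0$. Map this equation to $L_0(kG)$, which is $\pi_0\operatorname{hocolim}_{\rm VC}\mathbf L$ by (3). Applying the homomorphism $\iota$ of Proposition 3 gives $y=0$.

By (3) we also have $\mathbf P'\simeq\mathbf L^r(kG)$. Proposition 9 now gives $x=0$. ∎

The projection $\overline M\to C_*(Y/\phi)$ and formula (1) give a homomorphism

$$\hat H_0(\overline M)\to H_0\big((Y/\phi)^\tau;k\big)\tag{6}$$

that sends a $\tau$-fixed vertex to its component.

**Proof of Corollary B.** If $st$ has finite order, its odd-order part is 1. So $\theta(s,t)$ is a vertex of the component $\underline EG/G\subset Y$, on which $\tau$ acts trivially. All these vertices give the class $\theta(1,1)$, which is nonzero by (6). The remaining $\theta(s,t)$ are exactly the stated basis elements of $k[\mathcal R(G)]$. Apply Theorem A. ∎

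## 7. Proof of Theorem D

We recall the description of Υ from [W, IV.2]. For $z$ not of 2-power order, let

$$\overline G_z=\{g:gzg^{-1}=z^{\pm1}\}.$$

Let $F(z)$ be the quotient of $\overline G_z$ by all squares and all $y$ with $y^{2^j}=z$ for some $j\ge0$. The target of Υ has a summand $\mathcal L([z])$ for each class $[z]$ under conjugation, inversion and squaring. It is the colimit of the groups $F(z)$ along the conjugation maps and the maps $F(z)\to F(z^{-1})$ and $F(z)\to F(z^2)$ induced by inclusion. For $st$ not of 2-power order,

$$\Upsilon(s,t)=[t]\in\mathcal L([st]).$$

All the groups in Theorem D are FJ groups.

**(1)** Let $G=\mathbb Z^n\rtimes\langle S\rangle$. The reversing pairs are $(z,vS)$ with $z,v\in\mathbb Z^n$ and $z\ne0$.

By (R2) we may take $z\notin2\mathbb Z^n$. Relation (R1) changes signs, or changes $v$ by an element of $2\mathbb Z^n$. Relation (R3) changes $v$ by an element of $\mathbb Qz\cap\mathbb Z^n$. So $\mathcal R(G)$ is the set of pairs

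$$\pm z\quad(z\notin2\mathbb Z^n),\qquad v\in\mathbb Z^n/(2\mathbb Z^n+\mathbb Zz).$$

By Corollary B, each $\pm z$ contributes a summand of dimension $2^{n-1}$ to $\operatorname{Arf}(G)$. This parallels the decomposition by maximal dihedral subgroups in [CDK].

The invariant Υ maps this summand onto $\mathcal L([z])=G/\langle2\mathbb Z^n,z\rangle$, which has dimension $n$. Its kernel there has dimension $2^{n-1}-n$. This is positive for $n\ge3$, and there are infinitely many $\pm z$.

The four terms of $\xi$ have $z=(1,1,1)$ and

$$v=(1,1,0),\ (1,0,1),\ (0,1,1),\ (1,1,1).$$

These are distinct modulo $2\mathbb Z^3+\mathbb Zz$. So $\xi$ is a sum of four distinct basis elements, and $\xi\ne0$.

**(2)** Let $z$ generate $C_7$, and put

$$\eta=\sum_{v\in\{0,1\}^2}(vS,vSz).$$

Then $\Upsilon(\eta)=\sum_v[vSz]=0$, because there are four terms and $\sum_vv\in2\mathbb Z^2$.

Take $\underline EG=\mathbb R^2$. Squaring has two orbits on the elements of order 7, and $S$ interchanges them. So the order-7 part of $Y/\phi$ is $\mathbb R^2/\mathbb Z^2$, with $\tau=-1$. The map (6) sends $\theta(\eta)$ to the sum of its four isolated fixed points. Hence $\eta\ne0$.

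**(3)** Write

$$G=\langle z,f,g\mid z^5=f^4=g^4=1,\ fzf^{-1}=gzg^{-1}=z^2\rangle,$$

and put $\eta=(f^2,f^2z)+(g^2,g^2z)$. Then $\Upsilon(\eta)=[f^2]+[g^2]$.

The element $fg$ inverts $z$. Both inclusion and conjugation by $f$ give maps $F(z)\to F(z^2)$, and they become equal in the colimit. Therefore

$$[fg]=[f(fg)f^{-1}]=[f^2g^2(fg)^{-1}]\quad\text{in }\mathcal L([z]).$$

This gives $[f^2]+[g^2]=0$, so $\Upsilon(\eta)=0$.

Take the Bass–Serre tree as $\underline EG$. The order-5 part of $Y$ has two vertices $v_f,v_g$ joined by four edges. The map $\phi$ permutes the edges cyclically, and $\tau=\phi^2$. We have $\theta(\eta)=[v_f]+[v_g]$.

On this part, $\ker(C^\phi\to H_0(C^\phi))$ is generated by the sum of the four edges and its boundary $4(v_g-v_f)$. It is bounded and acyclic. So we may compute $\hat H_0$ from $M$ in place of $\overline M$.

The $\tau$-fixed set of the mapping torus consists of two circles, one through each vertex. By (1), the classes $[v_f]$ and $[v_g]$ are linearly independent. Theorem A gives $\eta\ne0$. ∎

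## References

* **[B]** A. Bartels, *On the domain of the assembly map in algebraic K-theory*, Algebr. Geom. Topol. 3 (2003); arXiv:math/0311216.
* **[BL0]** A. Bartels, W. Lück, *Isomorphism conjecture for homotopy K-theory and groups acting on trees*, J. Pure Appl. Algebra 205 (2006).
* **[BL1]** A. Bartels, W. Lück, *The Borel conjecture for hyperbolic and CAT(0)-groups*, Ann. of Math. 175 (2012).
* **[BL2]** A. Bartels, W. Lück, *The Farrell–Hsiang method revisited*, Math. Ann. 354 (2012); corrected version arXiv:1101.0466.
* **[BR]** M. Banagl, A. Ranicki, *Generalized Arf invariants in algebraic L-theory*, Adv. Math. 199 (2006).
* **[C]** F. Clauwens, *L-theory and the Arf invariant*, Invent. Math. 30 (1975).
* **[CD]** F. Connolly, J. Davis, *The surgery obstruction groups of the infinite dihedral group*, Geom. Topol. 8 (2004).
* **[CDH]** B. Calmès, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus, W. Steimle, *Hermitian K-theory for stable ∞-categories II, III, IV*, arXiv:2009.07224, 2009.07225, 2611.13248.
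* **[CDK]** F. Connolly, J. Davis, Q. Khan, *Topological rigidity and $H_1$-negative involutions on tori*, arXiv:1102.2660.
* **[CR]** F. Connolly, A. Ranicki, *On the calculation of UNil*, Adv. Math. 195 (2005).
* **[DL]** J. Davis, W. Lück, *Spaces over a category and assembly maps in isomorphism conjectures in K- and L-theory*, K-Theory 15 (1998).
* **[L]** W. Lück, *Isomorphism Conjectures in K- and L-Theory*, Springer, 2025.
* **[L1]** W. Lück, *K- and L-theory of the semi-direct product of the discrete 3-dimensional Heisenberg group by $\mathbb Z/4$*, arXiv:math/0412156.
* **[W]** P. Wolters, *Generalized Arf invariants and reduced power operations in cyclic homology*, thesis, Nijmegen, 1990; arXiv:math/0503538.
* **[Wa]** C. T. C. Wall, *On the classification of Hermitian forms III*, Invent. Math. 19 (1973).
* **[Wd]** F. Waldhausen, *Algebraic K-theory of generalized free products*, Ann. of Math. 108 (1978).
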